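\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Cubic forms, anomaly cancellation and the second Adams operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Huang, Liu and Zhang used modular forms and the basic representation of affine $E_8$ to extend the Witten-Freed-Hopkins anomaly cancellation formula to spin$^c$ and to orientable 12-manifolds. We derive their four main formulas, as identities of differential forms, from one short calculation. The point is that both extensions are the original formula for the virtual bundle $TZ+F-\psi^2F$, where $F$ is the determinant plane bundle in the first case and the tangent bundle in the second. The same virtual bundle produces the integral class $p_c$ in the spin$^c$ cubic form. Its mod 2 reduction is $\omega_8+\omega_2\omega_6$; the originally stated reduction $\omega_8$ fails on $\CC P^6$.
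\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}
Let $Z$ be a compact oriented smooth 12-manifold, with Pontrjagin classes $p_i$ and Stiefel-Whitney classes $\omega_i$. Principal $E_8$ bundles over $Z$ are classified by classes $x\in H^4(Z;\ZZ)$. We write $V_\CC(x)$ for the complexified adjoint bundle, with the usual normalization $c_2(V_\CC(x))=60x$. For spin $Z$, the cancellation of the parity anomaly in M-theory rests on the following identity of Witten \cite{W97}, which goes back to the anomaly factorization of Ho\v{r}ava and Witten \cite{HW} and was taken up by Freed and Hopkins \cite{FH} in their theory of cubic forms:
\begin{equation}\label{WFH}
\frac{C(p-C^2)}{12}=\left\{\widehat A(TZ)\ch\big(2V_\CC(x)+T_\CC Z-4\big)\right\}^{(12)}.
\end{equation}
Here $2\lambda=p_1$, $2p=p_2-\lambda^2$ and $C=\lambda+2x$, and $\{\cdot\}^{(12)}$ denotes the part of degree 12.

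The main theorems of Han, Huang, Liu and Zhang \cite[Theorems 2.5, 2.6, 3.1, 3.2]{HHLZ} are four analogues of (\ref{WFH}), two for spin$^c$ Dirac operators and two for signature operators. Their proof follows the method of \cite{HLZ}. For each formula, a modular form of weight 14 or 10 is built from a generalized Witten class and the character of the basic representation of affine $E_8$. Comparing two Fourier coefficients gives a factorization, and the factor of degree 8 is then evaluated by a further calculation in each of the four cases. Later extensions such as \cite{WY, LW} also use modular forms.

The aim of this paper is to prove the four formulas without modular forms or affine Lie algebras, and without expanding the spin$^c$ or signature index densities.

\subsection{Spin$^c$ and orientable cases}
Nothing in (\ref{WFH}) requires $TZ$ to be a tangent bundle. It may be replaced by any virtual real bundle $E$ of rank 12. We choose
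\begin{equation}\label{defE}
E=TZ+F-\psi^2F,\qquad \psi^2F=S^2F-\wedge^2F,
\end{equation}
where $F$ is an oriented real bundle of even rank. If $\pm u_j$ are the Chern roots of $F_\CC$, the double angle formula for $\sinh$ gives
$$\widehat A(E)=\widehat A(TZ)\prod_j\cosh\frac{u_j}{2}.$$
When $F$ is the determinant plane bundle of a spin$^c$ structure, this is the part of the spin$^c$ index density in degrees divisible by 4. When $F=TZ$, it is $2^{-6}\widehat L(TZ)$. In each case (\ref{WFH}) turns into the first formula of \cite{HHLZ}. The second formula is the average of the first at $x$ and at $0$.

The ingredients are known. Lemma \ref{E8} expresses the $E_8$ trace identities used by Green and Schwarz \cite{GS}, and the first part of Lemma \ref{key} is the polynomial identity behind (\ref{WFH}); we prove both. The product $\prod\cosh(u_j/2)$ is familiar from the theory of Bott's cannibalistic classes \cite{Ad}. The averaging relation between the two cubic polynomials is pointed out in \cite[Section 0.2]{HHLZ}. The two bundles $E_\CC-12$ also occur there, as the Fourier coefficients $B_1$ and $D_1$. What we add is the observation that the index density, the twisting bundle and both coefficients of the cubic form are all read off from the one bundle $E$. We have not seen this deduction elsewhere. The modular method also gives relations among higher Fourier coefficients, which are not part of the four theorems and are not considered here.

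\subsection{A correction}
One clause of \cite[Theorem 2.5]{HHLZ}, the congruence $p_c\equiv\omega_8\pmod 2$, is false as stated; Remark \ref{counter} gives a counterexample. We prove $p_c\equiv\omega_8+\omega_2\omega_6\pmod 2$ in its place. Every other assertion of the four theorems is proved unchanged. Statements and numbering from \cite{HHLZ} refer to its arXiv version.

\subsection{Organization of the paper}
Sections \ref{sec-spinc} and \ref{sec-orient} state the theorems. Section \ref{sec-proofs} proves the four formulas. Section \ref{sec-classes} constructs the integral class $p_c$.

\section{The formulas on spin$^c$ 12-manifolds}\label{sec-spinc}

The following conventions apply throughout. The manifold $Z$ may have boundary. Vector bundles carry metric connections, and the connection on $V_\CC(x)$ is induced by a principal $E_8$ connection. The formulas of degree 12 are asserted for Chern-Weil forms. In them, $x$ stands for $\frac1{60}c_2(V_\CC(x))$, and each other class stands for the corresponding rational polynomial in characteristic forms. For closed $Z$, integration gives the equalities of characteristic numbers in \cite{HHLZ}. The identities of forms are what the applications to $\eta$-invariants in that paper require.

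Suppose that $Z$ is spin$^c$, with determinant line bundle $\xi$ and $c=c_1(\xi)$. Write $\xi_\RR$ for the underlying plane bundle and $\xi_\CC=\xi\oplus\overline\xi$ for its complexification. The spin bundle $TZ\oplus\xi_\RR$ has a first spin class $\rho_c\in H^4(Z;\ZZ)$, with $2\rho_c=p_1+c^2$ (see Section \ref{sec-classes}). Put
$$\lambda_c=\rho_c-2c^2,\qquad C_c(x)=\lambda_c+2x,\qquad \widetilde C_c(x)=\lambda_c+x.$$
Thus $2\lambda_c=p_1-3c^2$.

\begin{theorem}[{\cite[Theorem 2.5]{HHLZ}, with the congruence corrected}]\label{c1}
There is a class $p_c\in H^8(Z;\ZZ)$ satisfying
\begin{equation}\label{pc}
8p_c=4p_2-p_1^2-6p_1c^2+39c^4,\qquad p_c\equiv\omega_8+\omega_2\omega_6\pmod 2.
\end{equation}
For every $x$,
\begin{equation}\label{c1f}
\frac{C_c(x)[p_c-C_c(x)^2]}{24}
=\frac12\left\{\widehat A(TZ)e^{c/2}\ch\big(2V_\CC(x)+T_\CC Z-\xi_\CC\otimes\xi_\CC+\xi_\CC-2\big)\right\}^{(12)}.
\end{equation}
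\end{theorem}

\begin{theorem}[{\cite[Theorem 2.6]{HHLZ}}]\label{c2}
Put $\widetilde p_c=p_c-3\lambda_c^2$. For every $x$,
\begin{equation}\label{c2f}
\begin{split}
&\frac{\widetilde C_c(x)[\widetilde p_c+6\lambda_c\widetilde C_c(x)-4\widetilde C_c(x)^2]}{12}\\
&\qquad=\left\{\widehat A(TZ)e^{c/2}\ch\big(V_\CC(x)+T_\CC Z-\xi_\CC\otimes\xi_\CC+\xi_\CC+246\big)\right\}^{(12)}.
\end{split}
\end{equation}
\end{theorem}

For trivial $\xi$ these are the spin formulas \cite[Theorems 1.2, 1.3]{HHLZ}.

\section{The formulas on orientable 12-manifolds}\label{sec-orient}

Now $Z$ is only assumed to be oriented. Let $\pm t_1,\dots,\pm t_6$ be the Chern roots of $T_\CC Z$, and put
$$\widehat L(TZ)=\prod_{j=1}^6\frac{t_j}{\tanh(t_j/2)},\qquad D(x)=-p_1+2x,\qquad \widetilde D(x)=-p_1+x.$$

\begin{theorem}[{\cite[Theorem 3.1]{HHLZ}}]\label{o1}
For every $x$,
\begin{equation}\label{o1f}
\begin{split}
&\frac{D(x)[4p_1^2-7p_2-D(x)^2]}{6}\\
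&\qquad=\frac1{32}\left\{\widehat L(TZ)\ch\big(2V_\CC(x)+2T_\CC Z+\wedge^2T_\CC Z-S^2T_\CC Z-4\big)\right\}^{(12)}.
\end{split}
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{HHLZ}}]\label{o2}
For every $x$,
\begin{equation}\label{o2f}
\begin{split}
&\frac{\widetilde D(x)[p_1^2-7p_2-6p_1\widetilde D(x)-4\widetilde D(x)^2]}{3}\\
&\qquad=\frac1{16}\left\{\widehat L(TZ)\ch\big(V_\CC(x)+2T_\CC Z+\wedge^2T_\CC Z-S^2T_\CC Z+244\big)\right\}^{(12)}.
\end{split}
\end{equation}
\end{theorem}

\section{Proofs}\label{sec-proofs}

An invariant polynomial is determined by its restriction to a Cartan subalgebra. Hence each calculation with Chern roots below proves an identity of Chern-Weil forms.

\subsection{The adjoint representation of $E_8$}

\begin{lemma}\label{E8}
On $Z$ one has $\ch(V_\CC(x))=248-60x+6x^2-\frac13x^3$.
\end{lemma}

\begin{proof}
The ring of invariant polynomials on the Lie algebra of $E_8$ has generators of degrees $2,8,12,14,18,20,24,30$ \cite{Bou}. So, through degree 7, the function $X\mapsto\tr e^{\ad X}$ is a polynomial in its own quadratic term. To find this polynomial, we restrict to one line.

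The roots are the vectors $\pm\epsilon_i\pm\epsilon_j$ $(1\le i<j\le8)$ and the vectors $\frac12\sum\pm\epsilon_i$ with an even number of minus signs. On $H=\epsilon_1+\epsilon_2$ they take each of the values $\pm2$ once, each of the values $\pm1$ exactly $24+32=56$ times, and otherwise the value $0$. Therefore
$$\tr e^{t\ad H}=134+112\cosh t+2\cosh 2t=248+60t^2+6t^4+\tfrac13t^6+O(t^8).$$
The degree 4 part of $\ch(V_\CC(x))$ is $-c_2(V_\CC(x))=-60x$, so the lemma follows on replacing $t^2$ by $-x$.
\end{proof}

\subsection{The Witten-Freed-Hopkins formula for a virtual bundle}
Let $E$ be a formal difference of real vector bundles with connections. As usual, $\ch$ is extended additively and $\widehat A$ multiplicatively. Let $s_k=s_k(E)$ be the degree $4k$ part of $\ch(E_\CC)$. A pair of Chern roots $\pm t$ contributes $2t^{2k}/(2k)!$ to $s_k$, and
$$\log\frac{t/2}{\sinh(t/2)}=-\frac1{24}\cdot\frac{2t^2}{2!}+\frac1{240}\cdot\frac{2t^4}{4!}-\frac1{504}\cdot\frac{2t^6}{6!}+O(t^8).$$
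Since forms of degree greater than 12 vanish, this gives
\begin{equation}\label{Ahat}
\widehat A(E)=e^{-s_1/24}\left(1+\frac{s_2}{240}-\frac{s_3}{504}\right).
\end{equation}

\begin{lemma}\label{key}
Let $E$ have virtual rank 12, and put
$$a=\tfrac12s_1,\qquad b=\tfrac12a^2-3s_2,\qquad C=a+2x,\qquad\widetilde C=a+x.$$
Then
\begin{align}
\left\{\widehat A(E)\ch\big(2V_\CC(x)+E_\CC-4\big)\right\}^{(12)}&=\frac{C(b-C^2)}{12},\label{key1}\\
\left\{\widehat A(E)\ch\big(V_\CC(x)+E_\CC+244\big)\right\}^{(12)}&=\frac{\widetilde C(b-3a^2+6a\widetilde C-4\widetilde C^2)}{12}.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{Ahat}) and Lemma \ref{E8}, the left side of (\ref{key1}) is the degree 12 part of
$$e^{-a/12}\left(1+\frac{s_2}{240}-\frac{s_3}{504}\right)\Big(504+(2a-120x)+(s_2+12x^2)+\big(s_3-\tfrac23x^3\big)\Big).$$
The two terms containing $s_3$ cancel. The coefficient of $s_2$ is
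$$-\frac a{12}+\frac{(2a-120x)-42a}{240}=-\frac C4.$$
The remaining terms are
$$-\frac{7a^3}{144}+\frac{a^2(2a-120x)}{288}-ax^2-\frac{2x^3}{3}
=-\frac{(a+2x)(a^2+8ax+8x^2)}{24}=\frac{C(a^2-2C^2)}{24}.$$
The total is $C(a^2-6s_2-2C^2)/24$, which proves (\ref{key1}).

Now average (\ref{key1}) with the same identity for the trivial $E_8$ bundle, for which $x=0$ and $\ch(V_\CC(0))=248$. On the left we get the left side of (\ref{key2}). On the right we get
$$\frac{C(b-C^2)+a(b-a^2)}{24}=\frac{(C+a)(b-C^2+aC-a^2)}{24}.$$
Substituting $C=2\widetilde C-a$ proves (\ref{key2}).
\end{proof}

\subsection{The bundle $TZ+F-\psi^2F$}
Let $E$ be as in (\ref{defE}), with the induced connections. If $v_1,\dots,v_n$ are the Chern roots of $F_\CC$, those of $S^2F_\CC$ are the $v_i+v_j$ with $i\le j$, and those of $\wedge^2F_\CC$ are the $v_i+v_j$ with $i<j$. Thus $\psi^2$ preserves the rank and doubles each root. In particular $E$ has rank 12. Writing the roots of $F_\CC$ in pairs $\pm u_j$, we obtain
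\begin{equation}\label{double}
\widehat A(E)=\widehat A(TZ)\prod_j\frac{u_j/2}{\sinh(u_j/2)}\cdot\frac{\sinh u_j}{u_j}=\widehat A(TZ)\prod_j\cosh\frac{u_j}2.
\end{equation}
Moreover $s_k(E)=s_k(TZ)+(1-4^k)s_k(F)$. Since $\sum t_j^2=p_1$ and $\sum t_j^4=p_1^2-2p_2$, this reads
\begin{equation}\label{s12}
s_1(E)=p_1-3\sum_ju_j^2,\qquad 12s_2(E)=p_1^2-2p_2-15\sum_ju_j^4.
\end{equation}

\subsection{Proof of the formulas in Theorem \ref{c1} and Theorem \ref{c2}}
Take $F=\xi_\RR$, whose complexification has roots $\pm c$. Then
$$E_\CC=T_\CC Z+\xi_\CC-(\xi^2+\overline\xi^{\,2})=T_\CC Z-\xi_\CC\otimes\xi_\CC+\xi_\CC+2.$$
By (\ref{s12}), $2a=p_1-3c^2$ and
$$8b=(p_1-3c^2)^2-2(p_1^2-2p_2-15c^4)=4p_2-p_1^2-6p_1c^2+39c^4.$$
So $a=\lambda_c$, $b=p_c$ and $b-3a^2=\widetilde p_c$ as forms. By (\ref{double}), $\widehat A(E)=\widehat A(TZ)\cosh(c/2)$.

In (\ref{key1}) and (\ref{key2}) we may replace $\cosh(c/2)$ by $e^{c/2}$, because their difference lies in degrees congruent to 2 mod 4 and all the other factors lie in degrees divisible by 4. Then (\ref{key1}) divided by 2 is (\ref{c1f}), and (\ref{key2}) is (\ref{c2f}). The integral statement (\ref{pc}) is proved in Section \ref{sec-classes}.\qed

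\subsection{Proof of Theorem \ref{o1} and Theorem \ref{o2}}
Take $F=TZ$. Then $E_\CC=2T_\CC Z+\wedge^2T_\CC Z-S^2T_\CC Z$, and (\ref{double}) gives $\widehat A(E)=\frac1{64}\widehat L(TZ)$. By (\ref{s12}),
$$a=-p_1,\qquad b=\tfrac12p_1^2+\tfrac72(p_1^2-2p_2)=4p_1^2-7p_2,\qquad b-3a^2=p_1^2-7p_2.$$
Hence (\ref{key1}) multiplied by 2 is (\ref{o1f}), and (\ref{key2}) multiplied by 4 is (\ref{o2f}).\qed

\begin{remark}
If $F$ is spin of rank $2r$, with half spinor bundles $\Delta^\pm$, then $\prod\cosh(u_j/2)=2^{-r}\ch(\Delta^+\oplus\Delta^-)$. So Lemma \ref{key}, (\ref{double}) and (\ref{s12}) also give formulas of the kind anticipated in \cite[Remark 0.2]{HHLZ}, with no condition on $p_1(F)$.
\end{remark}

\section{The integral class in the spin$^c$ cubic form}\label{sec-classes}

We use the first two classical spin characteristic classes (Thomas \cite{Th}; see also \cite[Section 4, Proposition 4.28]{FH}). These are classes $Q_1\in H^4(BSpin;\ZZ)$ and $Q_2\in H^8(BSpin;\ZZ)$ with
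\begin{equation}\label{Q}
2Q_1=p_1,\qquad 2Q_2=p_2-Q_1^2,\qquad Q_1\equiv\omega_4,\quad Q_2\equiv\omega_8\pmod2.
\end{equation}
The class $\rho_c$ of Section \ref{sec-spinc} is $Q_1(TZ\oplus\xi_\RR)$. Evaluating a spin class on a virtual bundle is a standard way to obtain a spin$^c$ class; see for example \cite{CCV}.

\begin{proof}[Proof of (\ref{pc})]
For $F=\xi_\RR$ the virtual bundle (\ref{defE}) is $E=(TZ\oplus\xi_\RR)-(\xi^2)_\RR$. It is a difference of spin bundles, so we may define
$$p_c=Q_2(E)\in H^8(Z;\ZZ).$$
The total Stiefel-Whitney classes of $\xi_\RR$ and $(\xi^2)_\RR$ are $1+\omega_2$ and $1$. Hence $\omega(E)=\omega(TZ)(1+\omega_2)$, and
$$p_c\equiv\omega_8(E)=\omega_8+\omega_2\omega_6\pmod2.$$
The total Chern class of $E_\CC$ is that of $T_\CC Z$ multiplied by $(1-c^2)/(1-4c^2)=1+3c^2+12c^4+\cdots$. So, in integral cohomology,
$$p_1(E)=p_1-3c^2,\qquad p_2(E)=p_2-3p_1c^2+12c^4.$$
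By (\ref{Q}),
$$8p_c=4p_2(E)-p_1(E)^2=4p_2-p_1^2-6p_1c^2+39c^4.$$
This finishes the proof of Theorem \ref{c1}.
\end{proof}

\begin{remark}\label{counter}
The term $\omega_2\omega_6$ cannot be removed by another choice of $p_c$. Let $Z=\CC P^6$, with hyperplane class $h$, and take the spin$^c$ structure with $c=h$. Then $p_1=7h^2$ and $p_2=21h^4$, so the first equation of (\ref{pc}) says
$$8p_c=(84-49-42+39)h^4=32h^4.$$
There is no torsion, so $p_c=4h^4$, which is even. But $\omega_8$ is the reduction of $\binom74h^4=35h^4$, which is odd.

The discrepancy comes from \cite[(5.3)]{HHLZ}, where Duan's spin$^c$ class $q_2$ is said to reduce to $\omega_8$. By \cite[Example 2.4 and Theorem C]{Duan} it reduces to $\omega_8+\omega_2\omega_6$, in agreement with (\ref{pc}). The same term has to be added to the congruence for $\widetilde p_c$ in \cite[Theorem 5.1]{HHLZ}. Indeed $\lambda_c\equiv\omega_4(TZ\oplus\xi_\RR)=\omega_4+\omega_2^2$, and so
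$$\widetilde p_c\equiv\omega_8+\omega_2\omega_6+\omega_4^2+\omega_2^4\pmod 2.$$
The four cancellation formulas do not depend on these congruences.
\end{remark}

\end{document}
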